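\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{g\ell}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{\textbf{Jordanian deformation of the open $\gl(n)$ Gaudin model\\ and its complete Bethe ansatz}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and solve the Jordanian $\gl(n)$ Gaudin model with non-diagonal boundaries, for every $n$ and arbitrary irreducible polynomial representations at the sites. Outside an explicit finite set of hyperplanes in the boundary parameters, the joint eigenspaces are lines. They correspond bijectively to the solutions of Bethe equations for a single polynomial, without nesting. For vector representations all eigenvectors are given in closed form. For $n=2$ and spin $1/2$ the spectrum is also found on the excluded hyperplanes.
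\end{abstract}

\section{Introduction}

Gaudin models \cite{Gaudin} are systems of spins with long-range interaction, obtained as quasi-classical limits of integrable chains. For the rational $\gl(n)$-invariant model the spectral problem is settled. Talalaev \cite{Tal} collected the higher Hamiltonians in one differential operator, and Mukhin, Tarasov and Varchenko \cite{MTV} identified its eigenvalues with differential operators whose kernels consist of polynomials. Open Gaudin models \cite{Hikami} come from chains with reflecting ends \cite{Skl}. Non-diagonal boundaries generally destroy the Cartan symmetry, and with it the usual reference state.

The Jordanian twist leaves the spectrum of the periodic $s\ell(2)$ model unchanged \cite{CM}. Cirilo Ant\'onio, Manojlovi\'c and Nagy \cite{CMN} derived the open Jordanian $s\ell(2)$ Hamiltonians from the reflection matrices of \cite{KMN}. They treat spin $1/2$, their right boundary is determined by the left one, and they do not diagonalize the Hamiltonians.

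Untwisted open $s\ell(2)$ models have since been treated by several versions of the Bethe ansatz \cite{CMRS,Hao,Crampe}. In higher rank the closest work we know is that of Yang, Sasaki and Zhang on elliptic and trigonometric open models \cite{YSZ,YZS}. The nested Bethe ansatz of \cite{YSZ} ties the two boundaries together and requires the number of sites to be a multiple of $n$. We know of no earlier construction or solution of the Jordanian open Gaudin model for $n\geq3$.

Here we construct this model for all $n$, any number of sites and arbitrary irreducible polynomial representations. The second boundary contributes $n+1$ free parameters. The main result, Theorem~\ref{main}, gives the whole spectrum, with multiplicities, under the explicit condition \eqref{nonres}. Theorem~\ref{vectors} gives all eigenvectors for vector representations.

Several ingredients are borrowed. The R-matrix is that of Endelman and Hodges \cite{EH}. Our reflection matrix is a rational analogue of the one used in \cite{YSZ} and has the Baxterized form of \cite{IO}. Reflection matrices for Jordanian R-matrices were also constructed in \cite{Motegi}. We use the main theorem of \cite{MTV}, and the idea of that paper of letting the sites collide. Gaudin models were related to Dunkl operators and Calogero--Moser matrices in \cite{MTV2}. Our differential operators are solved by Euler integrals, as in middle convolution \cite{DR}, and for $n=2$ they are of the type counted in \cite{ET}. Different Bethe equations without nesting appear in \cite{ABG}.

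Section 2 treats the reflection equation and Section 3 the Hamiltonians. The Bethe equations are set up in Section 4 and shown to be complete in Section 5. Section 6 gives the eigenvectors, and Section 7 returns to the model of \cite{CMN}.

\section{Generalized Jordanian R-matrix and reflection equation}

Fix $n\geq2$ and $\xi\neq0$, and put $\theta=-\xi\eta$. Let $V$ be the space of polynomials in $u$ of degree less than $n$, so that $V\otimes V$ consists of polynomials in $u,v$. Let $P$ exchange $u$ and $v$, and put $D=d/du$ and $\Delta=(u-v)^{-1}(1-P)$. Define
\[
\widehat S=P+2\theta\Delta,\qquad S=e^{-2\theta D_2/n}\,\widehat S\,e^{2\theta D_2/n}.
\]
Since $P\Delta=-\Delta P=\Delta$ and $\Delta^2=0$, we have $S^2=1$. The operator $PS$ is the constant solution of the Yang--Baxter equation found in \cite{EH}. Therefore
\begin{equation}
R(\lambda)=P\,\frac{\lambda S+\eta}{\lambda+\eta}
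\end{equation}
is a unitary solution of the Yang--Baxter equation with $R(0)=P$. For $n=2$, in the basis $1,u$, it is the R-matrix of \cite{CMN}. Its expansion is $R(\lambda)=1+\eta\,(r(\lambda)-1/\lambda)+O(\eta^2)$, where
\begin{equation}\label{r}
r(\lambda)=\frac P\lambda-2\xi\Delta+\frac{2\xi}{n}(D_1-D_2),\qquad r_{21}(\lambda)=-r_{12}(-\lambda).
\end{equation}

For a monic polynomial $f$ of degree $n$, let $C_f$ be multiplication by $u$ modulo $f$ on $V$. The operators
\begin{equation}\label{A}
A=\frac{C_f-\tau}{2\xi},\qquad \tau\in\C,
\end{equation}
form an affine space $\mathcal A$ of dimension $n+1$.

\begin{proposition}
For $A\in\mathcal A$, the matrix $K(\lambda)=(A+\lambda)(A-\lambda)^{-1}$ satisfies
\begin{equation}\label{RE}
R_{12}(\lambda-\mu)K_1(\lambda)R_{21}(\lambda+\mu)K_2(\mu)=K_2(\mu)R_{12}(\lambda+\mu)K_1(\lambda)R_{21}(\lambda-\mu).
\end{equation}
\end{proposition}

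\begin{proof}
On $\C[u,v]$ we have $\widehat S(gh)=(Pg)\widehat Sh+2\theta(\Delta g)h$. So $\widehat S$ preserves the ideal generated by $f(u)$ and $\widehat Sf(u)=f(v)+2\theta\Delta f$. The quotient by this ideal is identified with $V\otimes V$. On it $u$ acts as $(C_f)_1$, and it commutes with $v=\widehat Su\widehat S-2\theta\widehat S$. Conjugation by $e^{2\theta D_2/n}$ gives
\begin{equation}\label{hecke}
[A_1,\;SA_1S+\eta S]=0 .
\end{equation}
Put $L(\lambda)=A_1+\lambda$ and $\rho(\lambda)=\lambda+\eta S$, and let a prime denote conjugation by $S$. Then
\[
\rho(\lambda-\mu)L(\lambda)L'(\mu)=L'(\mu)L(\lambda)\rho(\lambda-\mu),
\]
because the difference of the two sides is $\lambda-\mu$ times the commutator \eqref{hecke}. The same relation holds with $L$ and $L'$ exchanged. Writing $\rho_\pm=\rho(\lambda\pm\mu)$, we obtain
\begin{align*}
\rho_-K_1(\lambda)\rho_+K_1'(\mu)&=\rho_-L(\lambda)L'(\mu)\rho_+L(-\lambda)^{-1}L'(-\mu)^{-1}\\
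&=L'(\mu)L(\lambda)\rho_+L'(-\mu)^{-1}L(-\lambda)^{-1}\rho_-=K_1'(\mu)\rho_+K_1(\lambda)\rho_- .
\end{align*}
Multiplying by $PS$ on the left and by $SP$ on the right gives \eqref{RE}.
\end{proof}

The substitution $\xi\to-\xi$ exchanges $R_{12}$ with $R_{21}$ and replaces $A$ by $-A$. Hence $K(-\lambda)$ solves \eqref{RE} with $R_{12}$ and $R_{21}$ exchanged. This is the condition needed at the other end of the chain.

\section{Inhomogeneous chain and Gaudin Hamiltonians with boundary terms}

Take $N$ sites with nonzero inhomogeneities $\alpha_k$. Let $K$ correspond to $A$, and let $\widetilde K$ correspond to a second point $A+\eta B$ of $\mathcal A$. Following \cite{Skl,Cher}, form the scattering operators
\begin{align*}
\mathcal T_k={}&R_{k,k-1}(\alpha_k-\alpha_{k-1})\cdots R_{k1}(\alpha_k-\alpha_1)\,K_k(\alpha_k)\prod_{l\neq k}^{\longrightarrow}R_{lk}(\alpha_k+\alpha_l)\\
&\times\widetilde K_k(-\alpha_k)\,R_{kN}(\alpha_k-\alpha_N)\cdots R_{k,k+1}(\alpha_k-\alpha_{k+1}).
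\end{align*}
They equal $1$ at $\eta=0$. Up to an additive constant, the coefficient of $\eta$ is
\begin{align}\label{H}
H_k={}&\sum_{l\neq k}\Big(r_{kl}(\alpha_k-\alpha_l)+K_k(\alpha_k)\,r_{lk}(\alpha_k+\alpha_l)\,K_k(-\alpha_k)\Big)\notag\\
&+2\alpha_k\big((A-\alpha_k)^{-1}B(A+\alpha_k)^{-1}\big)_k .
\end{align}
These are the Gaudin Hamiltonians. We prove below that they commute.

Let $u_i$ be the roots of $f$, so that $A$ has eigenvalues $a_i=(u_i-\tau)/2\xi$. \emph{We assume throughout that the $n+N$ numbers}
\[
z_i=a_i^2,\qquad x_k=\alpha_k^2
\]
\emph{are distinct.} Let $E_{ij}$ be the matrix units in the eigenbasis $f(u)/(u-u_i)$ of $A$. By \eqref{A}, $Bp$ is a fixed multiple of $p$ plus a fixed vector times the coefficient of $u^{n-1}$ in $p$. So $B_{ij}=\beta_i+\beta_0\delta_{ij}$ with arbitrary $\beta_0,\dots,\beta_n$. We use the parameters
\begin{equation}\label{bc}
b_i=-\beta_i-\frac{N-1}n,\qquad c=\frac{N-1}n-\beta_0,\qquad m_i=b_i+c-1\qquad(1\leq i\leq n).
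\end{equation}

\begin{proposition}
Let $U=\bigotimes_k(A+\alpha_k)$. Up to an additive constant, $U^{-1}H_kU=2\alpha_kG_k$, where
\begin{equation}\label{G}
G_k=\sum_{l\neq k}\frac{P_{kl}}{x_k-x_l}+\sum_{i,j}\frac{E_{ij}^{(k)}}{x_k-z_i}\Big(b_i+c\delta_{ij}+\sum_{l\neq k}\big(E_{ii}^{(l)}-E_{ji}^{(l)}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Evaluating polynomials at the points $(u_i,u_j)$ turns \eqref{r} into
\[
r(\lambda)=\frac P\lambda+\sum_{i\neq j}\frac{E_{ij}\otimes E_{ji}-E_{ii}\otimes E_{jj}}{a_i-a_j}-\Big(\sum_iE_{ii}\otimes E_{ii}-\frac1n\Big)(d_1-d_2),
\]
where $d=2\xi D$ has off-diagonal entries $1/(a_i-a_j)$. Put
\[
s(\lambda,\mu)=(A_1+\lambda)^{-1}(A_2+\mu)^{-1}r(\lambda-\mu)(A_1+\lambda)(A_2+\mu).
\]
As a function of $\lambda$, it is bounded at infinity and has residue $P$ at $\lambda=\mu$. The terms with a pole at $\lambda=-a_i$ are, for $j\neq i$,
\[
\Big(\frac1{\lambda-\mu}+\frac1{a_i-a_j}\Big)\frac{(a_j+\lambda)(a_i+\mu)}{(a_i+\lambda)(a_j+\mu)}\,E_{ij}\otimes E_{ji},\qquad
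\frac{a_j+\lambda}{(a_j-a_i)(a_i+\lambda)}\,E_{ij}\otimes\Big(E_{ii}-\frac1n\Big).
\]
Their coefficients have residues $-1$ and $1$ there. Conjugation by $U$ turns the two-site term of \eqref{H} into
\[
s(\lambda,\mu)-s(-\lambda,\mu)=\frac{2\lambda P}{\lambda^2-\mu^2}+2\lambda\sum_{i\neq j}\frac{E_{ij}\otimes(E_{ii}-E_{ji}-1/n)}{\lambda^2-z_i},
\]
with $\lambda=\alpha_k$ and $\mu=\alpha_l$. It turns the one-site term into $2\alpha_k(A^2-x_k)^{-1}B$. Adding these gives \eqref{G}.
\end{proof}

We now allow arbitrary representations. Let $L_{\nu_k}$ be the irreducible $\gl(n)$-module given by a nonzero partition $\nu_k=(\nu_{k1},\dots,\nu_{kn})$. Put
\[
\cH=L_{\nu_1}\otimes\dots\otimes L_{\nu_N},\qquad M=\sum_k|\nu_k|.
\]
Let $e_{ij}^{(k)}$ be the generators at site $k$, let $e_{ij}=\sum_ke_{ij}^{(k)}$, and let $\Omega_{kl}=\sum_{i,j}e_{ij}^{(k)}e_{ji}^{(l)}$. Define
\begin{equation}\label{Ggen}
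G_k=\sum_{l\neq k}\frac{\Omega_{kl}}{x_k-x_l}+\sum_i\frac{|\nu_k|+\sum_j(e_{ii}-e_{ji}+b_i-1+c\delta_{ij})\,e_{ij}^{(k)}}{x_k-z_i}.
\end{equation}
For vector representations this is \eqref{G}, since $\sum_j(E_{ii}-E_{ji}-1)E_{ij}=-1$.

To obtain higher Hamiltonians, we replace the boundary by $n$ extra sites. Let $\mathcal M_i$ be the generalized Verma module generated by $v_i$, with $e_{ii}v_i=m_iv_i$ and $e_{ja}v_i=0$ for $a\neq i$. Put $\mathcal M=\bigotimes_i\mathcal M_i$ and $\mathbf v=\bigotimes_iv_i$. Let $\mathfrak p$ be the Lie algebra of matrices with zero column sums, with the character $\chi=c\tr$.

The diagonal copy of $\mathfrak p$ in $\gl(n)^{\oplus n}$ is complementary to the sum of the $n$ inducing parabolic subalgebras. Indeed, the dimensions match, and a diagonal matrix in $\mathfrak p$ is zero. So $\mathcal M$ is the free $U(\mathfrak p)$-module on $\mathbf v$. For every $\gl(n)$-module $W$, the map $w\mapsto w\otimes\mathbf v$ is therefore a natural isomorphism
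\begin{equation}\label{coinv}
W\cong(W\otimes\mathcal M)\big/(\mathfrak p-\chi)(W\otimes\mathcal M).
\end{equation}

Now let $W$ be a $\gl(n)[t]$-module, and place $\mathcal M_i$ at the evaluation point $z_i$. With $e_{ij}(x)=\sum_{s\geq0}(e_{ij}\otimes t^s)x^{-s-1}$, Talalaev's operator is the row determinant
\begin{equation}\label{Tal}
\operatorname{rdet}\big(\delta_{ij}\partial_x-e_{ji}(x)\big)=\partial_x^n+\sum_{j=1}^n\mathbf h_j(x)\,\partial_x^{n-j}.
\end{equation}
The coefficients of the series $\mathbf h_j(x)$ commute with each other and with $\gl(n)$ \cite{Tal,MTV}. So their action on $W\otimes\mathcal M$ descends to $W$ through \eqref{coinv}. This action is polynomial in $z,b,c$ and is compatible with submodules and quotients.

For $W=\cH$, with evaluation points $x_k$, we call the resulting commutative algebra $\mathcal B$. It contains the Hamiltonians:
\begin{equation}\label{energy}
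G_k=|\nu_k|\Big(\sum_{l\neq k}\frac{|\nu_l|}{x_k-x_l}+\sum_i\frac{b_i+c}{x_k-z_i}\Big)-\Res_{x=x_k}\mathbf h_2(x).
\end{equation}
To see this, note that the residue equals $\sum_{l\neq k}(|\nu_k||\nu_l|-\Omega_{kl})/(x_k-x_l)$, where $l$ also runs over the extra sites, with $z_i,m_i$ in place of $x_l,|\nu_l|$. For the extra site $i$, the operator $\Omega$ sends $w\otimes\mathbf v$ to $\sum_je_{ij}^{(k)}w\otimes e_{ji}\mathbf v$. Since $e_{ji}-e_{ii}\in\mathfrak p$, in the quotient \eqref{coinv} we have
\[
w'\otimes e_{ji}\mathbf v=(e_{ii}-e_{ji}+m_i-c+c\delta_{ij})\,w'\otimes\mathbf v .
\]
This proves \eqref{energy}. In particular the $G_k$ commute, and so do the $H_k$.

\section{Baxter polynomial and Bethe equations}

We assume $M\geq2$, which leaves out only a single vector site. Put $b_0=1-M-c-\sum_{i=1}^nb_i$. In Sections 4--6 the parameters are \emph{non-resonant}, meaning that
\begin{equation}\label{nonres}
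b_0,b_1,\dots,b_n\notin\{0,-1,\dots,1-M\},\qquad c\notin\{2-n,3-n,\dots,M-1\}.
\end{equation}
We call the parameters \emph{integral} if $b_1,\dots,b_n\geq1$ and $c\geq M$ are integers. Integral parameters are non-resonant and Zariski dense.

Let $\Pol_d$ be the space of polynomials in $t$ of degree less than $d$. Put
\[
Z(t)=\prod_{i=1}^n(t-z_i),\qquad b(t)=\sum_{i=1}^n\frac{b_i}{t-z_i},\qquad \Phi(t)=\prod_{i=1}^n(t-z_i)^{b_i-1},\qquad \ell=Z(t)\big(\partial_t+b(t)\big).
\]
Then $\Phi\,\ell q=\partial_t(Z\Phi q)$. For a polynomial $Q(t)$ of degree at most $M$, let $F_Q(x)$ be the determinant, in the monomial bases, of
\begin{equation}\label{J}
J_{Q,x}:\Pol_n\oplus\Pol_M\to\Pol_{n+M},\qquad(p,q)\mapsto Qp+(x-t)\,\ell q-cZq .
\end{equation}
It has degree at most $M$ in $x$ and is homogeneous of degree $n$ in $Q$. If $\deg Q<M$, the coefficient of $x^M$ vanishes, and if $Q(z_i)=0$, then $F_Q(z_i)=0$. In both cases the relevant linear map is not onto.

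Suppose that $Q=\prod_{a=1}^M(t-w_a)$ has simple roots and is coprime to $Z$. Reducing modulo $Q$ and using the basis $Q/(t-w_a)$ gives
\begin{equation}\label{CMform}
F_Q(x)=\pm\prod_aZ(w_a)\,\det\big((x-\mathsf W)\mathsf L-c\big),
\end{equation}
where
\[
\mathsf W=\operatorname{diag}(w_a),\qquad \mathsf L_{aa'}=\frac1{w_a-w_{a'}}\quad(a\neq a'),\qquad \mathsf L_{aa}=b(w_a)+\sum_{a'\neq a}\frac1{w_a-w_{a'}}.
\]

\begin{lemma}\label{finite}
If $Q\neq0$, then $F_Q\neq0$. Hence $Q\mapsto F_Q$ is a finite map $\mathbb P^M\to\mathbb P^M$ of degree $n^M$.
\end{lemma}

\begin{proof}
Let $o_w$ be the order of $Q$ at a zero $w$, and count $\infty$ as a zero of order $o_\infty=M-\deg Q$. Let $\mathcal J$ be the $M$-dimensional space of jets consisting of the first $o_w$ Taylor coefficients at each finite zero and the first $o_\infty$ coefficients of a series in $t^{n+M+c-2}\C[[t^{-1}]]$. Let $x$ range over a small disc avoiding the zeros of $QZ$, and fix a branch of $(x-t)^c$ near each zero of $Q$. Define $I_x:\Pol_M\to\mathcal J$ by taking the jets of
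\[
\ell\big(q\,(x-t)^c\big)=(x-t)^{c-1}\big((x-t)\ell q-cZq\big).
\]
Then $I_xq=0$ exactly when $(x-t)\ell q-cZq=Qp$ for some $p\in\Pol_n$.

Suppose $F_Q=0$. On a smaller disc, $I_x$ has constant rank less than $M$. Among the nonzero holomorphic families $q_x\in\ker I_x$, choose one whose generic order $j$ of vanishing at $t=x$ is least. The corresponding $p$ is nonzero. Otherwise $Z\Phi q_x(x-t)^c$ would be constant in $t$, so $-b_1$ would be the order of $q_x$ at $z_1$, contrary to \eqref{nonres}.

We claim that $j=0$. Suppose $j\geq1$. If $c+j=0$, then $(x-t)^{j+1}$ divides $p$, so $j\leq n-2$, contrary to \eqref{nonres}. If $c+j\neq0$, differentiating $I_xq_x=0$ shows that $\partial_xq_x+cq_x/(x-t)$ lies in $\ker I_x$. This family vanishes to order exactly $j-1$, contrary to the choice of $q_x$.

Let $\kappa_x\in\mathcal J$ be the jet of $\ell\big((x-t)^{c-1}\big)$. For every holomorphic family $q$ in $\Pol_M$,
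\[
\partial_x(I_xq)\equiv c\,q|_{t=x}\,\kappa_x\pmod{\operatorname{im}I_x}.
\]
Taking $q=q_x$ and using $c\neq0$, we find $\kappa_x\in\operatorname{im}I_x$. The same formula then shows that $\operatorname{im}I_x$ does not depend on $x$. We obtain a contradiction by showing that the images of the maps $I_x$ together span $\mathcal J$.

The class of $\ell g$ in $\mathcal J$ depends only on jets of $g$ of total length at most $2M$. The functions $q(t)(x-t)^c$ span all such jets, for the following reasons.
\begin{itemize}
\item If $c$ is an integer at least $M$, they span $\Pol_{M+c}$, and Hermite interpolation applies.
\item Otherwise $c$ is not a nonnegative integer. The expansion coefficients of $(x-t)^c$ at the zeros of $Q$ are then nonzero multiples of the linearly independent functions $(x-w)^{c-s}$ and $x^s$. So one $q$ of degree $M-1$, coprime to $Q$, is enough.
\end{itemize}
Finally, $\ell$ maps these jets onto $\mathcal J$, since its leading terms are
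\begin{align*}
(t-w)^{s+1}&\mapsto(s+1)Z(w)(t-w)^s\qquad\text{if }Z(w)\neq0,\\
(t-z_i)^s&\mapsto(s+b_i)Z'(z_i)(t-z_i)^s,\\
t^{M+c-1-s}&\mapsto-(s+b_0)\,t^{n+M+c-2-s},
\end{align*}
and these coefficients are nonzero for $0\leq s<M$.

Thus $Q\mapsto F_Q$ is given by forms of degree $n$ with no common zero, which proves the second assertion.
\end{proof}

The next lemma provides the Baxter equation of the model.

\begin{lemma}\label{baxter}
For each $Q\neq0$ there is a unique operator $\cD_Q=\partial_x^n+\sum_jh_j(x)\partial_x^{n-j}$ with rational coefficients such that
\begin{equation}\label{TQ}
Q(t)\,\cD_Q\,(x-t)^{c+n-2}=\ell\big(q\,(x-t)^{c-1}\big)\quad\text{for some }q\in\Pol_{M+1}\otimes\C(x).
\end{equation}
The functions $ZF_Qh_j$ are polynomials in $x$ and in the coefficients of $Q$, regular in the parameters, and
\begin{equation}\label{h1}
h_1=-\frac{F_Q'}{F_Q}-\sum_i\frac{m_i}{x-z_i}.
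\end{equation}
Any polynomial of degree at most $M$ that satisfies \eqref{TQ} with the operator $\cD_Q$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
Put $h_0=1$ and $\gamma_j=\prod_{s=j-1}^{n-2}(c+s)$, which is nonzero by \eqref{nonres}. Equation \eqref{TQ} reads
\[
Q\sum_{j=0}^n\gamma_jh_j\,(x-t)^j=(x-t)\ell q-(c-1)Zq .
\]
At $t=x$ it says that $q$ takes the value $q_0=-\gamma_1Q(x)/Z(x)$. With $q=q_0-(x-t)\tilde q$, the rest of the equation is
\begin{equation}\label{cramer}
J_{Q,x}\Big(\sum_{j\geq1}\gamma_jh_j(x-t)^{j-1},\ \tilde q\Big)=q_0Z(t)b(t)-\gamma_0\,\frac{Q(t)-Q(x)Z(t)/Z(x)}{x-t}.
\end{equation}
Lemma~\ref{finite} and Cramer's rule give existence, uniqueness and the regularity of $ZF_Qh_j$.

It suffices to prove \eqref{h1} for integral parameters. Then \eqref{TQ} shows that $\cD_Q$ annihilates the polynomials
\begin{equation}\label{euler}
y_i(x)=\int_{z_i}^xQ(t)\Phi(t)(x-t)^{c+n-2}\,dt,\qquad i=1,\dots,n.
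\end{equation}
For $Z(x)\neq0$, consider the map $g\mapsto\big(\int_{z_i}^xg\,\Phi\,(x-t)^{c-1}dt\big)_i$ from $\Pol_{n+M}$ to $\C^n$. Its kernel is $J_{Q,x}(0\oplus\Pol_M)$, because a primitive of the integrand that vanishes at $x$ and at all $z_i$ is divisible by $Z\Phi(x-t)^c$. This kernel has dimension $M$, so the map is onto.

Evaluating the map on $Q,(x-t)Q,\dots,(x-t)^{n-1}Q$ and comparing determinants gives $\operatorname{Wr}(y_1,\dots,y_n)=F_Q\Pi$. Here $\Pi$ is rational, independent of $Q$, and has no finite zeros or poles except at the $z_i$.

By Lemma~\ref{finite} we may choose $Q$ so that $F_Q$ has degree $M$ and is coprime to $Z$. Since $y_i$ vanishes at $z_i$ to order at least $m_i+n-1$, the order of $\Pi$ there is at least $m_i$. Since $\deg(y_i-y_1)\leq c+n-2$ and $\deg y_1\leq M+\deg\Phi+c+n-1$, the Wronskian has degree at most $M+\sum m_i$. So $\Pi$ is a nonzero multiple of $\prod(x-z_i)^{m_i}$, which proves \eqref{h1}.

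Finally, \eqref{TQ} is linear in $(Q,q)$. If two independent polynomials satisfied it with the same operator, then by \eqref{h1} the map $Q\mapsto F_Q$ would contract a line in $\mathbb P^M$. This contradicts Lemma~\ref{finite}.
\end{proof}

We call a monic polynomial $Q$ of degree $M$ a \emph{solution of the Bethe equations} if
\begin{equation}\label{BE}
F_Q(x)=\mathrm{const}\cdot\prod_{k=1}^N(x-x_k)^{|\nu_k|}
\end{equation}
and $\cD_Q$ has the exponents $\nu_{kj}+n-j$, $1\leq j\leq n$, at each $x_k$. Let $d_Q$ be the multiplicity of $Q$ as a solution of \eqref{BE}, that is, the local degree of the map in Lemma~\ref{finite}.

For vector representations the condition on exponents is automatic, as the next proof shows. When the roots of $Q$ are simple, the equations are then
\[
\det\big((\alpha_k^2-\mathsf W)\mathsf L-c\big)=0,\qquad k=1,\dots,N.
\]
There are $N$ unknowns $w_a$, whatever the rank.

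\section{Spectrum of the Gaudin Hamiltonians}

Let $f^\nu$ be the number of standard tableaux of shape $\nu$.

\begin{theorem}\label{main}
Assume \eqref{nonres}.
\begin{enumerate}
\item[(i)] The map $Q\mapsto\cD_Q$ is a bijection from the solutions of the Bethe equations to the joint eigenvalues of the operator \eqref{Tal} on $\cH$. The eigenvalue of $G_k$ is given by \eqref{energy}, with $h_2$ determined by \eqref{cramer}.
\item[(ii)] Each joint eigenspace of $\mathcal B$ is a line. The generalized eigenspace belonging to $Q$ has dimension $d_Q/\prod_kf^{\nu_k}$. The algebra $\mathcal B$ has a cyclic vector, so it is maximal commutative of dimension $\dim\cH$.
\item[(iii)] Suppose that $z_i,x_k,b_i,c$ are real, that $x_k>z_i$ for all $i,k$, and that $b_1,\dots,b_n>0$. Then $\mathcal B$ is diagonalizable, and the Bethe equations have exactly $\dim\cH$ solutions, all with real coefficients. Consequently the spectrum is simple for generic complex parameters.
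\end{enumerate}
\end{theorem}

We use two results of \cite{MTV}.
\begin{enumerate}
\item[(A)] Take a tensor product of irreducible polynomial $\gl(n)$-modules at distinct real points. On the multiplicity space of $L_\mu$, the coefficients of \eqref{Tal} are diagonalizable with simple joint spectrum. The kernel of each eigenvalue consists of polynomials. Their degrees are $\mu_j+n-j$, and their orders of vanishing at a point carrying $L_\nu$ are $\nu_j+n-j$.
\item[(B)] The $\gl(n)[t]$-module $\mathcal W=(V^{\otimes M}\otimes\C[\sigma_1,\dots,\sigma_M])^{S_M}$, with the $a$-th factor evaluated at $\sigma_a$, is free of rank $n^M$ over the symmetric polynomials. Consider its fibre $\mathcal W_F$ at $\prod_a(x-\sigma_a)=F=\prod_k(x-x_k)^{M_k}$. Its composition factors are the modules $\bigotimes_kL_{\nu'_k}$ at the points $x_k$, with $|\nu'_k|=M_k$, and each occurs $\prod_kf^{\nu'_k}$ times.
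\end{enumerate}

\begin{proof}
\emph{Step 1: integral parameters.} Let $b,c$ be integral, and let $W=V^{\otimes M}$. Suppose that its evaluation points and the $z_i$ are distinct and real. We show that the action on $W$ is diagonalizable and that each eigenvalue has the form $\cD_Q$.

The module $\mathcal S=\bigotimes_i\mathrm{Sym}^{m_i}V$ is a quotient of $\mathcal M$. Let $\mu=(\mu_1,c,\dots,c)$ with $|\mu|=M+\sum m_i$, so that $L_\mu=\mathrm{Sym}^{\mu_1-c}V\otimes\det^c$. A power of the covector $(1,\dots,1)$ gives a nonzero functional on $L_\mu$ that vanishes on $(\mathfrak p-\chi)L_\mu$. By \eqref{coinv}, composition with it defines a map
\[
\operatorname{Hom}_{\gl(n)}(W\otimes\mathcal S,L_\mu)\longrightarrow W^*,
\]
which respects the action of \eqref{Tal}. It is injective because $L_\mu$ is irreducible.

Since $c\geq M$, the module $L_\mu\otimes W^*$ is polynomial. By Young's rule, the left side has the dimension of its weight space of weight $m=(m_1,\dots,m_n)$. For each weight $\kappa$ of $W$, the weight $m+\kappa$ occurs exactly once in $L_\mu$, because $m_i\geq c$. So the map is bijective, and (A) applies to $W$.

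Let $\mathcal Y$ be the kernel of an eigenvalue. By (A), $\partial_x^{c+n-1}\mathcal Y$ is spanned by one polynomial, of degree $\mu_1-c=M+\deg\Phi$. For each $i$, the space $\mathcal Y$ contains an element vanishing at $z_i$ to order $m_i+n-1=(b_i-1)+(c+n-1)$. So the spanning polynomial is $Q\Phi$ with $\deg Q=M$, and by Taylor's formula these elements are multiples of the $y_i$ in \eqref{euler}. Their Wronskian is nonzero, so the eigenvalue is $\cD_Q$. By \eqref{h1}, the zeros of $F_Q$ are the evaluation points of $W$.

\emph{Step 2: all non-resonant parameters.} Let $T$ be the smooth affine variety of tuples $(z,b,c,F)$ in which the $z_i$ are distinct, \eqref{nonres} holds, and $F$ is monic of degree $M$ and coprime to $Z$. Let $\cX$ be the variety of tuples $(z,b,c,Q)$, with $Q\in\mathbb P^M$, for which $F_Q$ is proportional to such an $F$. It is open in the product of the parameter space and $\mathbb P^M$, so it is smooth and irreducible. By Lemma~\ref{finite}, $\cX\to T$ is finite of degree $n^M$. It is flat because both varieties are smooth.

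The Laurent coefficients at $x=\infty$ of the functions $h_j$ are regular on $\cX$. Together with $\cO(T)$ they separate points, by the last assertion of Lemma~\ref{baxter}. They also separate tangent vectors: if $\cD_{Q+\epsilon\tilde Q}=\cD_Q$ modulo $\epsilon^2$, then $\tilde Q$ satisfies \eqref{TQ} with $\cD_Q$, so it is a multiple of $Q$. Since $\cX$ is finite over $T$, these coefficients generate the $\cO(T)$-algebra $\cO(\cX)$.

Extend scalars in (B) to obtain a free $\cO(T)$-module $\mathcal W_T$ of rank $n^M$. The coefficients of the $\mathbf h_j$ act on it through \eqref{coinv}. Take any polynomial relation over $\cO(T)$ among the coefficients of the $h_j$. By Step 1, the $\mathbf h_j$ satisfy it on the fibres over a Zariski dense subset of $T$, and hence on $\mathcal W_T$. Thus $\mathcal W_T$ is an $\cO(\cX)$-module.

Being free over $\cO(T)$, it is a maximal Cohen--Macaulay module over the regular ring $\cO(\cX)$. By the Auslander--Buchsbaum formula it is locally free. Its rank is $n^M/n^M=1$. So at every point of $T$,
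\begin{equation}\label{regular}
\mathcal W_F\cong\bigoplus_{Q:\ F_Q\propto F}\cO_Q ,
\end{equation}
where $\cO_Q$ is the local algebra at $Q$ of the fibre of $\cX\to T$. It has dimension $d_Q$. It is a complete intersection, so its socle is one-dimensional.

\emph{Step 3: the space $\cH$.} Take $F=\prod(x-x_k)^{|\nu_k|}$. The most singular terms of \eqref{Tal} at $x_k$ form the Capelli determinant of site $k$. So on a composition factor $\bigotimes L_{\nu'_k}$ of $\mathcal W_F$, every eigenvalue has the exponents $\nu'_{kj}+n-j$ at $x_k$. Each $Q$ in \eqref{regular} therefore occurs in exactly one isomorphism class of composition factors, which is determined by the exponents of $\cD_Q$. This proves (i).

If that class is $\cH$, let $\cH_Q$ be the generalized eigenspace in it. By (B), the module $\cO_Q$ has a filtration with $\prod f^{\nu_k}$ successive quotients, each isomorphic to $\cH_Q$. This gives the dimension of $\cH_Q$. As a submodule of $\cO_Q$, it contains only one eigenline. As a quotient of $\cO_Q$, it is cyclic. This proves (ii).

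\emph{Step 4: real parameters.} First take vector representations. For a basis vector $\mathbf i=(i_1,\dots,i_N)$, let $n_i$ be the number of indices equal to $i$, and put
\begin{equation}\label{weight}
\varpi(\mathbf i)=\prod_{i=1}^nb_i(b_i+1)\cdots(b_i+n_i-1).
\end{equation}
Consider the positive diagonal form with entries $\prod_k(x_k-z_{i_k})/\varpi(\mathbf i)$. The operator \eqref{G} has two kinds of off-diagonal entries.
\begin{itemize}
\item Changing $j$ to $i$ at site $k$ has amplitude $(b_i+n'_i)/(x_k-z_i)$, where $n'_i$ counts the other sites in state $i$.
\item Changing $(j,i)$ to $(i,j)$ at sites $(k,l)$ has amplitude $(x_l-z_i)/\big((x_k-x_l)(x_k-z_i)\big)$.
\end{itemize}
After multiplication by the entry of the form at the final state, both are symmetric in $i,j$. So the $G_k$ are symmetric for this form.

As $c\to\infty$, the operators $G_k/c$ tend to $\sum_iE_{ii}^{(k)}/(x_k-z_i)$, which have simple joint spectrum. So for large $c$ the coefficients of the $\mathbf h_j$ are polynomials in the $G_k$, and are symmetric. Their symmetry is a polynomial identity in $c$ and the $x_k$. It therefore holds for all $c$ and for coinciding evaluation points.

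A general $\cH$ is a submodule of $V^{\otimes M}$ with coinciding points. So $\mathcal B$ is diagonalizable, with real eigenvalues $\cD_Q$. Now (iii) follows from (i), (ii) and the uniqueness of $Q$ in Lemma~\ref{baxter}.
\end{proof}

\section{Bethe vectors}

In this section all sites carry $V$, so $M=N$. Let $Q$ be any solution of the Bethe equations; repeated roots are allowed. Let $\mathcal C$ be the quotient of $\C[t_1,\dots,t_N]$ by the relations $\prod_k(t-t_k)=Q(t)$. As an $S_N$-module it is the regular representation. So averaging over $S_N$ gives a functional $\operatorname{Av}:\mathcal C\to\C$.

Since $Q(z_i)\neq0$, the elements $t_k-z_i$ are invertible. Let $s_{kl}$ be the transpositions. The Dunkl operators
\[
Y_k=b(t_k)+\sum_{l\neq k}\frac1{t_k-t_l}(1-s_{kl})
\]
act on $\mathcal C$, because divided differences commute with symmetric polynomials. They satisfy the rational Cherednik relations \cite{EG}
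\begin{equation}\label{cher}
[Y_k,Y_l]=0,\qquad[Y_k,t_l]=-s_{kl}\quad(k\neq l),\qquad[Y_k,t_k]=\sum_{l\neq k}s_{kl}.
\end{equation}

\begin{theorem}\label{vectors}
The operators $Y_k$ are invertible. The vector $v_Q$ with components
\begin{equation}\label{vec}
v_Q(\mathbf i)=\varpi(\mathbf i)\,\operatorname{Av}\Big(\prod_{k<l}\big(t_k+cY_k^{-1}-x_l\big)\cdot\prod_{k=1}^N\frac1{z_{i_k}-t_k}\Big)
\end{equation}
is nonzero and spans the eigenspace of $\mathcal B$ belonging to $Q$. The $G_k$ generate $\mathcal B$. Thus the vectors $Uv_Q$ are, up to scale, all the joint eigenvectors of the Hamiltonians \eqref{H}.
\end{theorem}

\begin{proof}
\emph{The operators $t_k+cY_k^{-1}$.} By \eqref{cher}, symmetric polynomials in the $Y_k$ commute with all $t_l$ and with $S_N$. They send $1$ to an invariant, so they are scalars.

The $S_{N-1}$-invariants of $\mathcal C$ form $\mathcal C'=\C[t_1]/(Q)$. When $Q$ has simple roots, $Y_1$ acts on $\mathcal C'$ by the transpose of $\mathsf L$. By \eqref{CMform} and continuity in $Q$, the determinant of $(x-t_1)Y_1-c$ on $\mathcal C'$ is always a nonzero multiple of $F_Q(x)$. Since $\deg F_Q=N$, the operator $Y_1$ is invertible on $\mathcal C'$. So $1$ has no component in the generalized kernel of $Y_1$, nor, by symmetry, in that of any $Y_k$. Hence the scalar $Y_1\cdots Y_N$ is nonzero.

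Put $X_k=t_k+cY_k^{-1}$. These operators commute, since $[t_k,Y_l^{-1}]=-Y_k^{-1}Y_l^{-1}s_{kl}$ is symmetric in $k,l$. They satisfy \eqref{cher} in place of the $t_k$. So their symmetric polynomials commute with the $Y_k$, hence with the $t_k$, and are scalars too.

On $\mathcal C'$, the operator $X_1$ has the $N$ distinct eigenvalues $x_k$. Therefore $\prod(x-X_k)=\prod(x-x_k)$. It follows that $\mathcal C$ is the sum of $N!$ joint eigenlines, one for each ordering of the $x_k$, which $S_N$ permutes simply transitively. The product $\prod_{k<l}(X_k-x_l)$ kills all of them except the line on which $X_k=x_k$ for every $k$. So the functional $\omega=\operatorname{Av}\circ\prod_{k<l}(X_k-x_l)$ satisfies
\[
\omega X_k=x_k\omega,\qquad\omega(1)\neq0 .
\]
In particular $v_Q(1,\dots,1)=\varpi(1,\dots,1)\,\omega(1)/Q(z_1)\neq0$.

\emph{The action of $G_k$.} Put $p_{\mathbf i}=\prod_k(z_{i_k}-t_k)^{-1}$. Fix $k$, let $z=z_{i_k}$, and let $\mathbf i[j]$ be $\mathbf i$ with $i_k$ replaced by $j$. With $n'_j$ as in Step 4,
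\[
(b_{i_k}+n'_{i_k})\,\varpi(\mathbf i[j])=(b_j+n'_j)\,\varpi(\mathbf i),\qquad
\sum_j(b_j+n'_j)\,p_{\mathbf i[j]}=Y_k(t_k-z)\,p_{\mathbf i}.
\]
In the second identity, $b(t_k)$ produces the terms $b_j$ and the divided differences produce the terms $n'_j$. Substitution in \eqref{G} gives
\[
(G_kv_Q)(\mathbf i)=\varpi(\mathbf i)\,\omega\bigg(\Big(\sum_{l\neq k}\frac{s_{kl}}{x_k-x_l}+\frac{c-\sum_{l\neq k}s_{kl}+Y_k(t_k-z)}{x_k-z}\Big)p_{\mathbf i}\bigg).
\]
By \eqref{cher}, the last numerator equals $(X_k-z)Y_k$. Hence
\[
(G_kv_Q)(\mathbf i)=\varpi(\mathbf i)\,\omega(\widehat G_kp_{\mathbf i}),\qquad\widehat G_k=Y_k+\sum_{l\neq k}(X_k-X_l)^{-1}s_{kl}.
\]
Again by \eqref{cher}, $\widehat G_k$ commutes with every $X_l$. So $\omega\widehat G_k=g_k\omega$ for some number $g_k$, and $G_kv_Q=g_kv_Q$. Summing over $k$ gives
\begin{equation}\label{sumrule}
\sum_kg_k=\sum_kb(t_k)=-\sum_ib_i\frac{Q'(z_i)}{Q(z_i)}.
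\end{equation}

\emph{The eigenvalue is $\cD_Q$.} Put $\kappa_i=Q'(z_i)/Q(z_i)+\sum_{j\neq i}(b_j-1)/(z_i-z_j)$. For integral parameters, the solution \eqref{euler} is proportional to
\[
(x-z_i)^{m_i+n-1}\Big(1+\frac{b_i\kappa_i}{m_i+n}(x-z_i)+\cdots\Big).
\]
Insert this in $\cD_Q$, whose coefficients have at most simple poles at $z_i$. The result is
\[
\Res_{x=z_i}h_2=(m_i+1)\Big(\sum_k\frac1{z_i-x_k}+\sum_{j\neq i}\frac{m_j}{z_i-z_j}\Big)-b_i\kappa_i ,
\]
and by density it holds on all of $\cX$. The residues of $h_2=O(x^{-2})$ add up to zero. Also $(m_i+1)m_j-b_i(b_j-1)$ is symmetric in $i,j$. So by \eqref{energy}, $\sum G_k$ has the eigenvalue \eqref{sumrule} on the eigenline belonging to $Q$.

For large $c$ and generic $x_k$, the operator $\sum G_k$ has simple spectrum, so $v_Q$ spans that line. Let $\widetilde\cX$ be the variety of points of $\cX$ at which $F_Q$ has simple roots, together with an ordering of these roots. It is smooth, and it is finite and flat over the space of tuples $(z,b,c,x)$. So the points where $\sum G_k$ has simple spectrum are dense in it. By continuity, $\mathbf h_jv_Q=h_jv_Q$ everywhere.

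\emph{The $G_k$ generate $\mathcal B$.} Let $1_k$ be the component of $1\in\mathcal C'$ on which $X_1=x_k$. By $S_N$-symmetry, $\widehat G_11_k=g_k1_k$. Hence
\[
Y_11_k=g_k1_k+\sum_{j\neq k}\frac{1_j}{x_k-x_j}.
\]
Let $\Lambda$ be this invertible matrix, and let $\mathsf X=\operatorname{diag}(x_k)$. Since $t_1=X_1-cY_1^{-1}$,
\[
Q(t)=\det\big(t-\mathsf X+c\Lambda^{-1}\big).
\]
This is an identity between regular functions on the reduced variety $\widetilde\cX$. It therefore holds in the algebra of each fibre, which is $\mathcal B$ by \eqref{regular}. That algebra is finite-dimensional, so $(\det\Lambda)^{-1}$ is a polynomial in $\det\Lambda$. It is generated by the coefficients of $Q$, and hence by the $G_k$.
\end{proof}

\section{The deformed $s\ell(2)$ model}

Let $n=2$, let all spins be $1/2$, and drop the condition \eqref{nonres}. Put $\varepsilon_k=Z(x_k)\Res_{x=x_k}\mathbf h_2$. By \eqref{energy}, $G_k=-\varepsilon_k/Z(x_k)$ up to an additive constant. We claim that for all $b_1,b_2,c$ the joint eigenvalues of the $\varepsilon_k$, with their multiplicities, are the $2^N$ solutions of
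\begin{equation}\label{quad}
\frac{\varepsilon_k^2}{Z(x_k)}-\varepsilon_k\sum_{i=1}^2\frac{b_i+c}{x_k-z_i}-\sum_{l\neq k}\frac{\varepsilon_k-\varepsilon_l}{x_k-x_l}=c\,b_0,\qquad k=1,\dots,N.
\end{equation}
Quadratic equations of this kind are known for spin-$1/2$ Richardson--Gaudin models \cite{Claeys}.

For integral parameters and real points, Step 1 gives $2^N$ distinct eigenvalues. The polynomials in the kernel of each have degrees $c$ and $-b_0$. Hence $Zh_2=-cb_0+\sum_k\varepsilon_k/(x-x_k)$, and \eqref{quad} is the condition that there be no logarithm at $x_k$.

For all parameters, the algebra defined by \eqref{quad} has the square-free monomials as a basis. Compare the characteristic polynomials of a linear combination of the $\varepsilon_k$ on this algebra and on $\cH$. They are regular in the parameters and agree on a Zariski dense set, so they always agree. This proves the claim.

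It remains to locate the model of \cite{CMN}, with boundary parameters $\zeta,\psi$ and $\phi\neq0$. Its reflection matrix is proportional to
\[
\mathcal K(\lambda)=\det A-\lambda^2-2\lambda A_0,\qquad A_0=\frac1{2\phi\xi}\begin{pmatrix}-1&\psi\\ \phi&1\end{pmatrix},\qquad\det A=-\frac\zeta{\phi\xi}.
\]
This equals $\det(A-\lambda)K(\lambda)$ for the matrix $A\in\mathcal A$ with traceless part $A_0$ and the stated determinant. Taking determinants gives
\[
Z(x)=\frac{(\zeta+\phi\xi x)^2-(1+\phi\psi)x}{(\phi\xi)^2}.
\]

The right reflection matrix of \cite{CMN} is proportional to $\mathcal K(-\lambda-\eta)(1+2\xi\eta\sigma^+)$. Put $\alpha=\alpha_k$ and $\mathcal K_-=\mathcal K(-\alpha)$. Up to a constant, the one-site term $\Gamma_k$ of that paper is $\mathcal K_-^{-1}$ times
\[
-\mathcal K'(-\alpha)+\frac{\tr\mathcal K_-}{2\alpha}+\xi\big(2\mathcal K_-\sigma^++\sigma^+\mathcal K_-\sigma^z-\sigma^z\mathcal K_-\sigma^+\big)=\frac{\mathcal K_-}\alpha+\xi[\mathcal K_-,\sigma^+].
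\]
So its Hamiltonians are, up to constants, \eqref{H} with $B=\xi[A,\sigma^+]=\xi[A,D]$. This means $\beta_1=\beta_2=-\beta_0=1/2$, that is, $b_1=b_2=-N/2$ and $c=N/2$.

Their joint spectrum, for every $N\geq2$, is therefore
\begin{equation}
H_k=\mathrm{const}-\frac{2\alpha_k\varepsilon_k}{Z(\alpha_k^2)},\qquad
\frac{\varepsilon_k^2}{Z(\alpha_k^2)}-\sum_{l\neq k}\frac{\varepsilon_k-\varepsilon_l}{\alpha_k^2-\alpha_l^2}+\frac{N(N-2)}4=0 .
\end{equation}
For odd $N$ these parameters are non-resonant, so Theorem~\ref{vectors} also gives all the eigenvectors.

Unlike the periodic spectrum, this spectrum depends on $\xi$. For example, for $N=2$ the eigenvalues of $H_1-\mathrm{const}$ are
\[
0,\qquad0,\qquad-\frac{2\alpha_1}{\alpha_1^2-\alpha_2^2}\Big(1\pm\sqrt{Z(\alpha_2^2)/Z(\alpha_1^2)}\Big).
\]

\section{Conclusions}

The Hamiltonians of \cite{CMN} with a generic reflection matrix belong to a family defined for every $\gl(n)$ and all irreducible polynomial representations, with $n+1$ further boundary parameters. Under condition \eqref{nonres}, one Baxter polynomial describes each eigenvalue, the Bethe equations are complete, and the commuting Hamiltonians form a maximal commutative algebra. For vector representations, formula \eqref{vec} gives every eigenvector.

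Two cases are not covered. On the hyperplanes excluded by \eqref{nonres}, the eigenvalues are limits of those in Theorem~\ref{main}, but we have explicit equations for them only for $n=2$ and spin $1/2$. We have also not treated boundaries for which two of the numbers $a_i^2$ coincide.

\end{document}
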